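\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}
\ytableausetup{centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\SET}{\mathrm{SET}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\eS}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Set}{\mathbb{S}}

\begin{document}

\title[Extended Schur modules via column words]{Indecomposability of extended Schur modules via column words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Searles states that every extended Schur function is the quasisymmetric characteristic of an indecomposable $0$-Hecke module. We give a short, elementary proof by letting the $0$-Hecke algebra sort the column words of tableaux. Indecomposability follows because the eigenvalues of a common eigenvector determine, letter by letter, the only word it can involve.
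\end{abstract}

\maketitle

\section{Introduction}

Schur functions encode the irreducible representations of the symmetric groups. In the larger algebra $\QSym$ of quasisymmetric functions, the fundamental basis \cite{Gessel} does the same for the $0$-Hecke algebras, through the \emph{quasisymmetric characteristic} \cite{DKLT}. Modules realizing the dual immaculate and quasisymmetric Schur bases were found in \cite{BBSSZ} and \cite{TvW}, respectively.

For the \emph{extended Schur functions} $\eS_\alpha$ of Assaf and Searles \cite{AS}, which include the Schur functions, Searles \cite{Searles} constructed modules $X_\alpha$ with characteristic $\eS_\alpha$ and showed that they are indecomposable. He checks the $0$-Hecke relations by cases on a larger space of tableaux and passes to a quotient. He then obtains a cyclic generator by a straightening procedure, characterizes this generator by the operators that fix it, and deduces that every idempotent endomorphism is trivial.

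Later proofs of indecomposability use projective modules. Choi, Kim, Nam and Oh \cite{CKNO} exhibit $X_\alpha$ as a quotient of one of Norton's projective indecomposable modules \cite{Norton}. Bardwell and Searles \cite{BS} reach the same conclusion from the description of $X_\alpha$ as a \emph{weak Bruhat interval module} \cite{JKLO}. In both proofs the last step is immediate, but it requires the structure of the projective modules and a map from one of them onto $X_\alpha$. By analyzing equivalence classes of weak Bruhat intervals, Choi, Nam and Oh \cite{CNO} further show that the injective hull of $X_\alpha$ is indecomposable, or equivalently that $X_\alpha$ has a unique irreducible submodule.

In this paper, we observe that this last property has a direct proof of a few lines, and we use it to prove Searles's theorem from the definitions. We replace a tableau by the word listing the columns of its entries. The generators then act by sorting adjacent letters, which gives the module structure and the characteristic. If $v$ is a common eigenvector of the generators, with eigenvalues $\varepsilon_1,\ldots,\varepsilon_{n-1}$, an induction on $k$ shows that every word occurring in $v$ has $k$th letter $1+\varepsilon_1+\cdots+\varepsilon_{k-1}$. As a result, all nonzero submodules contain one and the same word. No cyclic generator, endomorphism, projective module or weak order is needed.

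The new ingredient is this induction (Lemma~\ref{lem:eigenvector}). The sorting action is, up to signs and conventions, the $q=0$ Hecke action on tensor space used by Krob and Thibon \cite{KT}, and the characteristic is computed by the usual filtration argument, as in \cite{BBSSZ, Searles, TvW}. Deducing indecomposability from a unique irreducible submodule is also standard; it is applied to submodules of projective indecomposable modules in \cite{BS}.

\section{Background}

\subsection{Quasisymmetric functions}

Fix $n\ge 1$. We write $\alpha\vDash n$ if $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ is a \emph{composition} of $n$, that is, a list of positive integers with sum $n$. The partial sums $\alpha_1+\cdots+\alpha_j$ for $1\le j<\ell$ form a set $\Set(\alpha)$, and each subset of $\{1,\ldots,n-1\}$ arises from exactly one $\alpha\vDash n$. The \emph{fundamental quasisymmetric functions} \cite{Gessel}
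\[
F_\alpha=\sum_{\substack{1\le i_1\le\cdots\le i_n\\ i_j<i_{j+1}\text{ for } j\in\Set(\alpha)}}x_{i_1}\cdots x_{i_n}
\qquad(\alpha\vDash n)
\]
are a basis for the degree $n$ part of $\QSym$.

\subsection{Standard extended tableaux and extended Schur functions}

Draw $\alpha\vDash n$ as left-justified rows of $\alpha_1,\ldots,\alpha_\ell$ boxes, numbering rows from the bottom and columns from the left. A \emph{standard extended tableau} of shape $\alpha$ places $1,\ldots,n$ in these boxes, one in each, so that rows increase rightwards and columns increase upwards. A column may have gaps, and the condition applies across them. The set $\SET(\alpha)$ of these tableaux is nonempty, since we may fill the rows in turn from the bottom.

Call $i$ a \emph{descent} of $T\in\SET(\alpha)$ if $i$ lies weakly right of $i+1$, and let $\Des(T)\vDash n$ be the composition corresponding to the set of descents. Following \cite{Searles}, we define the \emph{extended Schur function} by its fundamental expansion from \cite{AS}:
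\begin{equation}\label{eq:extended}
\eS_\alpha=\sum_{T\in\SET(\alpha)}F_{\Des(T)}.
\end{equation}

\begin{example}\label{ex:SET}
The set $\SET(2,1,2)$ consists of
\[
\ytableaushort{45,3,12}\qquad\qquad
\ytableaushort{45,2,13}\qquad\qquad
\ytableaushort{35,2,14}
\]
and so $\eS_{(2,1,2)}=F_{(2,1,2)}+F_{(1,2,2)}+F_{(1,1,2,1)}$.
\end{example}

\subsection{$0$-Hecke algebras and quasisymmetric characteristic}

The \emph{$0$-Hecke algebra} $H_n(0)$ is the $\C$-algebra presented by generators $\pi_1,\ldots,\pi_{n-1}$ and relations
\[
\pi_i^2=\pi_i,\qquad
\pi_i\pi_j=\pi_j\pi_i\ \ (|i-j|\ge2),\qquad
\pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1}.
\]
For $\beta\vDash n$, let $\mathcal{F}_\beta$ be the one-dimensional module on which $\pi_i$ acts by $0$ if $i\in\Set(\beta)$ and by $1$ otherwise. These are all the irreducible $H_n(0)$-modules \cite{Norton}. If a finite-dimensional module $X$ has composition factors $\mathcal{F}_{\beta^1},\ldots,\mathcal{F}_{\beta^m}$, listed with multiplicity, then its \emph{quasisymmetric characteristic} \cite{DKLT} is
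\[
\ch([X])=F_{\beta^1}+\cdots+F_{\beta^m}.
\]

\section{Modules for extended Schur functions}

We first realize $X_\alpha$ inside a module of words and read off its characteristic. We then find its irreducible submodules.

\subsection{$0$-Hecke actions and modules}

A \emph{word} is a sequence $w=w_1\cdots w_n$ of positive integers. Let $s_i(w)$ be the result of exchanging the letters in positions $i$ and $i+1$. On the $\C$-vector space with the words as basis, define linear operators by
\begin{equation}\label{eq:sort}
\pi_i(w)=\begin{cases}
w & \text{if } w_i<w_{i+1},\\
0 & \text{if } w_i=w_{i+1},\\
s_i(w) & \text{if } w_i>w_{i+1}.
\end{cases}
\end{equation}
Thus $\pi_i$ sorts two adjacent letters into strictly increasing order, and gives $0$ when this is impossible.

\begin{proposition}\label{prop:action}
The operators \eqref{eq:sort} satisfy the relations of $H_n(0)$.
\end{proposition}
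\begin{proof}
Sorting twice is the same as sorting once, and sorts of disjoint pairs of positions commute. For the braid relation, consider the three letters in positions $i,i+1,i+2$. Apply $\pi_i\pi_{i+1}\pi_i$, and suppose that no step gives $0$. After two steps the letter in position $i+2$ is strictly larger than the other two, so after the third step the three letters strictly increase. Hence this product gives $0$ if two of the letters are equal. If they are distinct, no step can give $0$, and the product sorts them. The same description holds for $\pi_{i+1}\pi_i\pi_{i+1}$, whose first two steps leave in position $i$ a letter strictly smaller than the other two.
\end{proof}

The \emph{column word} $c(T)$ of $T\in\SET(\alpha)$ is the word whose $i$th letter is the number of the column containing $i$. It determines $T$, because columns increase. Let $W_\alpha=\{c(T):T\in\SET(\alpha)\}$. The words in $W_\alpha$ are rearrangements of one another, since the letter $j$ occurs once for each box of column $j$. We write $s_i(T)$ for $T$ with the entries $i$ and $i+1$ exchanged.

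\begin{lemma}\label{lem:words}
Let $T\in\SET(\alpha)$ and $w=c(T)$.
\begin{enumerate}
\item[(a)] If $w_i>w_{i+1}$, then $s_i(T)\in\SET(\alpha)$, and its column word is $s_i(w)$.
\item[(b)] We have $w_1=1$, and $w_{k+1}\le 1+\max(w_1,\ldots,w_k)$ for $1\le k<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the entry $i$ is strictly right of $i+1$, so the two share neither a column nor a row. As they are consecutive, exchanging them preserves every comparison within a row or column. Part (b) holds because each entry outside the first column has a smaller entry immediately to its left.
\end{proof}

Let $X_\alpha$ be the span of $W_\alpha$. By Proposition~\ref{prop:action} and Lemma~\ref{lem:words}(a), it is an $H_n(0)$-module. If we identify $T$ with $c(T)$, then $\pi_i(T)$ is $T$, $0$ or $s_i(T)$ according as $i$ is strictly left of, in the same column as, or strictly right of $i+1$. This is the action on the module $X_\alpha$ of \cite{Searles}; see also Remark~\ref{rem:quotient}.

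\begin{example}
The tableaux of Example~\ref{ex:SET} have column words $12112$, $11212$ and $11122$. Here $\pi_2(12112)=11212$ and $\pi_3(11212)=11122$. In every other case, a generator fixes the word or sends it to $0$.
\end{example}

List $W_\alpha$ in increasing lexicographic order as $w^1,\ldots,w^m$, and let $X_j$ be the span of $w^1,\ldots,w^j$. If $w_i>w_{i+1}$, then $s_i(w)$ precedes $w$ in this order. Therefore
\begin{equation}\label{eq:filtration}
0=X_0\subset X_1\subset\cdots\subset X_m=X_\alpha
\end{equation}
is a chain of submodules with one-dimensional quotients.

\begin{theorem}\label{thm:characteristic}
For every $\alpha\vDash n$, we have $\ch([X_\alpha])=\eS_\alpha$.
\end{theorem}
\begin{proof}
Let $w=w^j=c(T)$. By \eqref{eq:sort}, $\pi_i$ acts on $X_j/X_{j-1}$ by $0$ if $w_i\ge w_{i+1}$ and by $1$ otherwise. The condition $w_i\ge w_{i+1}$ says that $i$ is a descent of $T$, so $X_j/X_{j-1}\cong\mathcal{F}_{\Des(T)}$. Summing over $j$ gives \eqref{eq:extended}.
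\end{proof}

\subsection{Indecomposability}

The following lemma recovers a common eigenvector of the $\pi_k$ from its eigenvalues.

\begin{lemma}\label{lem:eigenvector}
Every one-dimensional submodule of $X_\alpha$ is spanned by a weakly increasing word.
\end{lemma}
\begin{proof}
Let $v=\sum_w a_ww$ span such a submodule, and let $S=\{w:a_w\ne0\}\subseteq W_\alpha$. Since $\pi_k$ is idempotent, $\pi_k(v)=\varepsilon_kv$ with $\varepsilon_k\in\{0,1\}$. Define a weakly increasing word $u$ by
\[
u_k=1+\varepsilon_1+\cdots+\varepsilon_{k-1}.
\]
We show by induction on $k$ that every word in $S$ begins with $u_1\cdots u_k$. The case $k=1$ is in Lemma~\ref{lem:words}(b). Assume the claim for some $k<n$, and let $w\in S$.

If $\varepsilon_k=1$, then $v$ lies in the image of $\pi_k$, so $w_k<w_{k+1}$. With Lemma~\ref{lem:words}(b), this gives $u_k<w_{k+1}\le u_k+1$. Hence $w_{k+1}=u_k+1=u_{k+1}$.

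If $\varepsilon_k=0$, suppose that $w_{k+1}\ne u_k$. Then $\pi_k(w)$ is a word, and its coefficient in $\pi_k(v)=0$ is $a_w+a_{s_k(w)}$. Thus $s_k(w)\in S$. But the $k$th letter of $s_k(w)$ is $w_{k+1}\ne u_k$, contrary to the inductive hypothesis. Hence $w_{k+1}=u_k=u_{k+1}$.

Taking $k=n$ yields $S=\{u\}$.
\end{proof}

\begin{theorem}\label{thm:indecomposable}
For every $\alpha\vDash n$, the module $X_\alpha$ has a unique irreducible submodule. In particular, $X_\alpha$ is indecomposable.
\end{theorem}
\begin{proof}
Let $M$ be a nonzero submodule of $X_\alpha$, and take the least $j$ in \eqref{eq:filtration} with $M\cap X_j\ne0$. The submodule $M\cap X_j$ embeds in $X_j/X_{j-1}$, so it is one-dimensional. By Lemma~\ref{lem:eigenvector}, it is spanned by a weakly increasing word $u\in W_\alpha$. There is only one such word, as the elements of $W_\alpha$ are rearrangements of one another. So every nonzero submodule contains the submodule $\C u$, and $X_\alpha$ cannot be a direct sum of two nonzero submodules.
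\end{proof}

This completes the proof of Searles's theorem. We end by comparing our construction with the original one, and by noting two other families to which the argument applies.

\begin{remark}\label{rem:quotient}
In \cite{Searles}, the module is introduced as a quotient of the space $V_\alpha$ spanned by the fillings of shape $\alpha$ with $1,\ldots,n$ whose rows increase. There, $\pi_i$ fixes $T$ if $i$ is weakly above $i+1$ and sends $T$ to $s_i(T)$ otherwise, and the fillings outside $\SET(\alpha)$ are set equal to $0$. To confirm that this quotient is our $X_\alpha$, we check that the linear map sending $T$ to $c(T)$ for $T\in\SET(\alpha)$, and all other fillings to $0$, commutes with each $\pi_i$.

If $T\notin\SET(\alpha)$, then some column has a smaller entry above a larger one. Exchanging $i$ and $i+1$ could correct this pair only if it were $i$ above $i+1$, and then $\pi_i$ fixes $T$. So $\pi_i(T)\notin\SET(\alpha)$. Now let $T\in\SET(\alpha)$. If $i$ and $i+1$ share a column, then $\pi_i(T)=s_i(T)\notin\SET(\alpha)$. If $i$ is strictly left of $i+1$, then it is weakly above $i+1$, since otherwise the entry in the column of $i$ and the row of $i+1$ would lie strictly between them. If $i$ is strictly right of $i+1$, then it is strictly below $i+1$, since otherwise the entry in the row of $i$ and the column of $i+1$ would be less than $i$ and at least $i+1$. Each case agrees with \eqref{eq:sort}.
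\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:indecomposable} works over any field, for any nonempty set of rearrangements of one word that is closed under the exchanges in Lemma~\ref{lem:words}(a) and satisfies Lemma~\ref{lem:words}(b). For instance, take the fillings of shape $\alpha$ with increasing rows and increasing first column, or take $\SET(\alpha)$, and record the row of each entry instead of its column. Closure holds because an entry $i$ strictly above $i+1$ shares with it neither a row nor an increasing column. Condition (b) holds because each entry above the bottom row exceeds the first entry of the row beneath. The resulting modules are the row-strict dual immaculate and row-strict extended Schur modules of \cite{NSvWVW}, so we also recover their indecomposability, proved there and in \cite{BS}.
\end{remark}

\begin{thebibliography}{NSvWVW22}

\bibitem[AS22]{AS}
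S.~Assaf and D.~Searles, \emph{Kohnert polynomials}, Exp. Math. \textbf{31} (2022), no.~1, 93--119.

\bibitem[BBSSZ15]{BBSSZ}
C.~Berg, N.~Bergeron, F.~Saliola, L.~Serrano, and M.~Zabrocki, \emph{Indecomposable modules for the dual immaculate basis of quasi-symmetric functions}, Proc. Amer. Math. Soc. \textbf{143} (2015), no.~3, 991--1000.

\bibitem[BS23]{BS}
J.~Bardwell and D.~Searles, \emph{Weak Bruhat interval modules of finite-type $0$-Hecke algebras and projective covers} (2023), \textsf{arXiv:2311.10068}.

\bibitem[CKNO22]{CKNO}
S.-I. Choi, Y.-H. Kim, S.-Y. Nam, and Y.-T. Oh, \emph{The projective cover of tableau-cyclic indecomposable $H_n(0)$-modules}, Trans. Amer. Math. Soc. \textbf{375} (2022), no.~11, 7747--7782.

\bibitem[CNO24]{CNO}
S.-I. Choi, S.-Y. Nam, and Y.-T. Oh, \emph{Equivalence classes of lower and upper descent weak Bruhat intervals} (2024), \textsf{arXiv:2412.08413}.

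\bibitem[DKLT96]{DKLT}
G.~Duchamp, D.~Krob, B.~Leclerc, and J.-Y. Thibon, \emph{Fonctions quasi-sym\'etriques, fonctions sym\'etriques non commutatives et alg\`ebres de Hecke \`a $q=0$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), no.~2, 107--112.

\bibitem[Ges84]{Gessel}
I.~M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Combinatorics and algebra (Boulder, Colo., 1983), Contemp. Math., vol.~34, Amer. Math. Soc., Providence, RI, 1984, pp.~289--317.

\bibitem[JKLO21]{JKLO}
W.-S. Jung, Y.-H. Kim, S.-Y. Lee, and Y.-T. Oh, \emph{Weak Bruhat interval modules of the $0$-Hecke algebra} (2021), \textsf{arXiv:2105.14169}.

\bibitem[KT97]{KT}
D.~Krob and J.-Y. Thibon, \emph{Noncommutative symmetric functions IV: Quantum linear groups and Hecke algebras at $q=0$}, J. Algebraic Combin. \textbf{6} (1997), no.~4, 339--376.

\bibitem[Nor79]{Norton}
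P.~N. Norton, \emph{$0$-Hecke algebras}, J. Aust. Math. Soc. \textbf{27} (1979), no.~3, 337--357.

\bibitem[NSvWVW22]{NSvWVW}
E.~Niese, S.~Sundaram, S.~van Willigenburg, J.~Vega, and S.~Wang, \emph{$0$-Hecke modules for row-strict dual immaculate functions} (2022), \textsf{arXiv:2202.00708}.

\bibitem[Sea20]{Searles}
D.~Searles, \emph{Indecomposable $0$-Hecke modules for extended Schur functions}, Proc. Amer. Math. Soc. \textbf{148} (2020), no.~5, 1933--1943.

\bibitem[TvW15]{TvW}
V.~Tewari and S.~van Willigenburg, \emph{Modules of the $0$-Hecke algebra and quasisymmetric Schur functions}, Adv. Math. \textbf{285} (2015), 1025--1065.

\end{thebibliography}

\end{document}
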